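\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\HD}{HD}

\title[Isolated Lagrange values]{Isolated points of the Lagrange spectrum that are not isolated in the Markov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lagrange spectrum $L$ is a proper closed subset of the Markov spectrum $M$. Erazo, Jeffreys and Moreira asked whether $M$ meets each maximal gap of $L$ in a closed set, and whether $M'\cap L=L'$. We answer both questions in the negative. More precisely, we construct infinitely many isolated points of $L$, converging to $3.05004\ldots$, such that every left neighbourhood of each of them meets $M\setminus L$ in a set of positive Hausdorff dimension. These points come from periodic words of even length that can be abandoned without raising the Markov value, but only by entering a second, self-replicating word.
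\end{abstract}

\maketitle

\section{Introduction}

The Lagrange and Markov spectra record the best constants in two classical problems: approximating irrational numbers by rationals, and finding small values of indefinite binary quadratic forms. Following Perron, we describe them by continued fractions. For $x=(x_i)\in\{1,2,\ldots\}^{\Z}$, put
\[\lambda_i(x):=[x_i;x_{i+1},\ldots]+[0;x_{i-1},x_{i-2},\ldots],\qquad m(x):=\sup_{i\in\Z}\lambda_i(x).\]
The \emph{Markov spectrum} $M$ consists of the finite values of $m(x)$, and the \emph{Lagrange spectrum} $L$ of the finite values of $\limsup_{i\to\infty}\lambda_i(x)$. Both sets are closed, $L\subset M$, and
\begin{equation}\label{e:closure}
L=\overline{\{m(x): x\text{ is periodic}\}};
\end{equation}
see \cite[Chapter 3]{CF89}. We write $E'$ for the set of accumulation points of $E\subset\R$. An overline on a word denotes periodic repetition, $1^a$ is a run of $a$ ones, and $W^t$ is the transpose (reversal) of $W$.

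The spectra agree below $3$, by Markov's theorem, and both contain Hall's ray $[4.5278\ldots,\infty)$. The first element of $M\setminus L$ is due to Freiman \cite{Fr68}. Further portions were found by Flahive \cite{Fl77}, Matheus--Moreira \cite{MM20}, Jeffreys--Matheus--Moreira \cite{JMM} and Erazo--Jeffreys--Moreira \cite{EJM}, and it is now known that $\inf(M\setminus L)=3$ \cite{ELMMV}.

As observed in \cite[\S1.3]{EJM}, the portions of $M\setminus L$ that had been described all have the same shape. Each lies in a maximal gap $(j_0,j_1)$ of $L$, where $j_0$ is given by a periodic word of odd length, and stays at a positive distance from both $j_0$ and $j_1$. Lima--Matheus--Moreira--Vieira \cite{LMMV} proved that $M\setminus L$ is not closed. However, their points lie in distinct gaps of $L$, so their limit belongs to $L'$.

\subsection{Accumulation of $M\setminus L$ at isolated points of $L$}

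The following questions are posed in \cite[\S1.6]{EJM}.
\begin{itemize}
\item If $(\nu,\mu)$ is a maximal gap of $L$, must $M\cap(\nu,\mu)$ be closed in $\R$?
\item Does $M'\cap L$ equal $L'$?
\end{itemize}
Our main result settles both. Let
\[\tau:=[2;2,2,\overline{1}]+[0;1,1,1,2,2,\overline{1}]=3.0500417\ldots.\]

\begin{theorem}\label{t:main}
There are isolated points $t>\tau$ of $L$, arbitrarily close to $\tau$, such that
\[\HD\big((M\setminus L)\cap(t-\varepsilon,t)\big)>0\quad\text{for every }\varepsilon>0.\]
\end{theorem}

Here $\HD$ denotes Hausdorff dimension. Each such $t$ lies in $(M'\cap L)\setminus L'$ and is the right endpoint of a maximal gap of $L$. This gives the following.

\begin{corollary}
The set $(M'\cap L)\setminus L'$ is infinite. There are infinitely many maximal gaps $(\nu,\mu)$ of $L$ for which $M\cap(\nu,\mu)$ is not closed.
\end{corollary}

\subsection{Outline of the construction}

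We use the scheme of local uniqueness and self-replication, which goes back to Freiman and is developed in \cite{MM20,JMM}. In those works it is applied to a single word of odd length. Leaving the corresponding periodic sequence raises the Markov value by a definite amount, and this keeps $M\setminus L$ away from $j_0$.

We work instead with two periodic sequences: $G$, of even period, and $P$, of odd period. Put $t=m(G)$ and consider sequences with Markov value at most $t$. One that starts by following $P$ must follow it forever. One that starts by following $G$ can stop doing so in exactly one way, which leads to $P$. It can therefore never return to $G$, and this isolates $t$ in $L$. On the other hand, the passage from $G$ to $P$ lowers the maximal $\lambda_i$'s. Sequences that follow $G$ for a long time and then pass to $P$ thus give points of $M$ just below $t$.

Section~\ref{s:prelim} contains the basic estimates. We define $G$ and $P$ in Section~\ref{s:words} and prove Theorem~\ref{t:main} in Section~\ref{s:proof}. The numerical data are collected in Appendix~\ref{app}.

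\section{Sequences with Markov value near $\tau$}\label{s:prelim}

Let $\Sigma$ be the set of sequences in $\{1,2\}^{\Z}$ containing neither $121$ nor $212$. Every sequence with Markov value below $3.06$ lies in $\Sigma$. Indeed, a digit larger than $2$ gives $m\geq\sqrt{13}$; failing that, $121$ gives $m>3.15$; and failing that, $212$ gives $m>2+0.366+0.7$. A \emph{tail} is a one-sided sequence occurring in an element of $\Sigma$. Put
\[C:=22111222,\qquad T:=C^t=22211122.\]

\subsection{Cores}

A \emph{core} is an occurrence of $1112^*22$ or of its transpose in which both runs are maximal. Its \emph{centre} is the starred position $i$, and its \emph{value} is $\lambda_i$.

\begin{lemma}\label{l:cores}
Let $x\in\Sigma$.
\begin{itemize}
\item[(i)] If $i$ is not the centre of a core, then $\lambda_i(x)<3.046$.
\item[(ii)] A core $1112^*22$ preceded by $222$ has value greater than $3.0502$ if it is followed by $111$, and less than $3.0497$ otherwise.
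\end{itemize}
\end{lemma}

\begin{proof}
We have $\lambda_i<3$ unless $x_i$ is a $2$ adjacent to a $1$. In that case Table~\ref{tab:ranges} bounds the value in (i) by $2+\max\{0.6307+0.4144,\ 0.6199+0.4202\}$. In (ii) it gives the bounds $2+0.63058+0.41969$ and $2+0.630672+0.419011$, respectively.
\end{proof}

Let $g=[0;\overline1]$ and $q=-g^2=-0.381966\ldots$. We measure tails by the coordinate
\[X(\omega):=\frac{[0;\omega]-g}{[0;\omega]+1/g},\]
which increases with $[0;\omega]$ and satisfies $X(1\omega)=qX(\omega)$. If $\omega$ begins with $22$, then
\begin{equation}\label{e:gamma}
0.097091<-X(\omega)<0.100844.
\end{equation}
We shall often use two facts about the order of tails.
\begin{itemize}
\item $X$ increases as the length of the initial run of ones goes through $0,2,4,\ldots,\infty,\ldots,5,3$.
\item Among the tails beginning with $1^a22$, where $a$ is even, those beginning with $1^aT$ are the smallest and those beginning with $1^aC$ are the largest.
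\end{itemize}

For $W\in\{C,T\}$, the number $X(W\omega)$ is a M\"obius function of $X(\omega)$. Its value at $0$ is $-\gamma_W$ and its derivative at $0$ is $\delta$, where
\[\gamma_C=0.0970911\ldots,\qquad\gamma_T=0.1008419\ldots,\qquad\delta=q^{12}\cdot0.9546\ldots.\]

If $\omega_\pm$ begin with $11$ and $U_\pm=[0;\omega_\pm]$, then the core of $\omega_-^tC\omega_+$ has value
\begin{equation}\label{e:value}
2+\frac{12+5U_-}{19+8U_-}+\frac{2+U_+}{5+2U_+}
=\tau+\kappa\Big(\theta_+X(\omega_+)-\theta_-\frac{X(\omega_-)}{R}\Big).
\end{equation}
Here $\kappa=\sqrt5/(5+2g)^2$ and
\[R=\Big(\frac{19+8g}{5+2g}\Big)^2=14.74285\ldots.\]
The factor $\theta_\pm\in(0.99,1.01)$ is a smooth function of $X(\omega_\pm)$, equal to $1$ at $0$.

\begin{lemma}\label{l:tau}
If $x\in\Sigma$ and $\lambda_0(x)=\tau$, then $x=\overline1\,221112^*22\,\overline1$ up to transposition.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:cores} we may assume that $x=\omega_-^tC\omega_+$ as in \eqref{e:value}. Unless both $X(\omega_\pm)$ vanish, the ratio $X(\omega_-)/X(\omega_+)$ lies between $14$ and $16$. This is impossible: by \eqref{e:gamma}, a positive ratio of this kind is within $4\%$ of a power of $q^{-2}=6.854\ldots$.
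\end{proof}

\subsection{A separation property}

Let $\cK$ consist of $0$ and the numbers $q^jX(\omega)$, where $j\in\Z$ and $\omega$ is a tail beginning with $22$. For $W\in\{C,T\}$, the set
\[D_W:=(\cK+\gamma_W)\setminus\{0\}\]
describes the possible deviations from $\overline1\,W\,\overline1$, read from left to right. The next lemma will prevent deviations on the two sides of a core from cancelling. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{l:sep}
Let $W\in\{C,T\}$, $d\in D_W$, $d'\in D_T$ and $\ell\in\Z$. Suppose that $|\ell|\geq100$, or that $W=C$ and $\ell$ is even and different from $6$ and $8$. Then
\[|Rq^{\ell}d/d'-1|>10^{-3}.\]
\end{lemma}

\section{Two periodic sequences}\label{s:words}

Let $\Omega$ be a large odd integer, and put $n=\Omega^2+1$ and $\rho=q^n>0$. Asymptotic notation refers to $\Omega\to\infty$. A quantity has \emph{order} $k$ if its absolute value is $\rho^{k+o(1)}$. Thus a lower order means a larger quantity, and zero has order $\infty$.

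\subsection{The words}

A \emph{letter} is a word $(j):=1^{n+j}C$. In our words $j$ is either $\Omega$ or a bounded even number, so $(\Omega)$ is the only letter of odd length. If $V$ is a word made of letters, $V_{[k]}$ denotes its first $k$ letters. Put
\[u=(0)(2)(4),\qquad w=u\,(6)(8)(10),\qquad K_i=(20)\,u^{i-1}w\quad(2\leq i\leq30),\]
so that $K_i$ has $3i+4$ letters. Define
\begin{align*}
F&=(20)\,u^{30}w\,(12)(\Omega)\;w\,(12)(\Omega)\;u^{24}w\,(12)^{46}(\Omega)\;u^{28}w,\\
S&=F\;K_{30}\;F_{[185]}\;K_{26}K_{27}\cdots K_{30}\;\big(F\,K_{30}\,F_{[105]}\big)\;K_2K_3\cdots K_{30}.
\end{align*}
The six displayed factors of $S$ end at its letters number
\[322,\quad416,\quad601,\quad1041,\quad1562,\quad\sigma:=3070.\]
The factor in brackets equals $S_{[521]}$. The letter $(\Omega)$ occurs in $S$ at the nine places
\begin{equation}\label{e:places}
99,\ 107,\ 232,\ 515,\ 523,\ 1140,\ 1148,\ 1273,\ 1556.
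\end{equation}
The last copy of $w$ in $F$ starts at letter $317$. We also need the words
\begin{align*}
J&=(20)\,u\,(0)(2)(2)(4)(6)(8)(10),\\
B&=1^{n+2}T\,1^nT\cdots1^4T\;11\,222111222\,11\;C\,1^4C\,1^6C\cdots1^{n+10}C.
\end{align*}
Our two sequences are
\[P=\overline{S},\qquad G=\overline{S\,S_{[316]}\,B\,J\,K_2K_3\cdots K_{30}\,S_{[1041]}\,S\,S}.\]
The word $S$ has odd length. The displayed period of $G$ has even length, since it contains $35$ letters $(\Omega)$ and $B$ has odd length.

In $G$ the copies of $S$ come in groups of three. Let $c_{-2}$ be the core just before such a group, and let $c_{-1},c_0,c_1$ be the last cores of the three copies. The displayed period starts just after $c_0$. We define
\[t:=\text{the value of }c_0\text{ in }G.\]
Finally, $Y$ is the sequence that agrees with $G$ up to $c_0$ and then continues with $\overline S$.

\subsection{The Markov value of $G$}

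Let $V=1^{a_1}W_1\cdots1^{a_k}W_k$, with $k$ bounded, $a_i=n+O(\Omega)$ and $W_i\in\{C,T\}$. By the chain rule,
\begin{equation}\label{e:chain}
X(V\eta')-X(V\eta)=(1+o(1))\,\delta^kq^{a_1+\cdots+a_k}\big(X(\eta')-X(\eta)\big)
\end{equation}
whenever the initial runs of ones in $\eta,\eta'$ have lengths tending to infinity. For arbitrary tails the formula holds up to a positive factor bounded away from $0$ and $\infty$.

Call a core \emph{critical} if it ends a letter $(10)$ that is followed by $(20)$. We index the letters on each side of a core by $1,2,\ldots$, starting on the left with the letter containing the core. Let $m_0$ be the value in $P$ of the last core of $S$. By \eqref{e:value}, the value of any critical core is
\[m_0+\alpha+\beta,\]
where $\alpha$ and $\beta$ are the effects of replacing the left and right tails of this reference core by those of the given core.

Suppose that the first letter differing from the reference has index $i$ on the left and index $j$ on the right. By \eqref{e:chain}, $\alpha$ has order $i$ and $\beta$ has order $j$. If the letter is increased and the preceding common letters include an even number of $(\Omega)$'s, the sign is negative for $\alpha$ and positive for $\beta$. Decreasing the letter reverses the sign, and so does an odd number of $(\Omega)$'s.

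Reading the words of the previous subsection gives Table~\ref{tab:cores}, which lists all critical cores of $G$. For example, the reference core is preceded by $(20)u^{28}wK_{30}$, whereas the core in row (b) is preceded by $(\Omega)u^{28}wK_{30}$. These words have $185$ letters. To the right of these two cores we read $F_{[185]}(12)$ and $F_{[185]}(20)$, respectively.

\begin{table}[ht]
\begin{tabular}{c|l|l|l}
&last core of&$\alpha$&$\beta$\\\hline
(a)&$(20)u^{i-1}w$ or $(\Omega)u^{i-1}w$, followed by $K_{i+1}$&$-,\ 3i+4$&$+,\ 3i+5$\\
(b)&$S_{[416]}$, followed by $F_{[185]}$&$-,\ 185$&$+,\ 186$\\
(c)&$S_{[1457]}$&$-,\ 185$&$-,\ 106$\\
(d)&$S_{[1041]}$, inside a copy of $S$&$-,\ 519$&$+,\ 522$\\
(e)&$B$&$+,\ 7$&$-,\ 7$\\
(f)&$J$&$-,\ 6$&$+,\ 8$\\
(g)&$JK_2\cdots K_{30}$&$-,\ 1514$&$+,\ 1563$\\\hline
$c_{-2}$&&$-,\ 519$&$+,\ 3\sigma+317$\\
$c_{-1}$&&$+,\ \sigma+519$&$-,\ 2\sigma+317$\\
$c_0$&&$-,\ 2\sigma+519$&$+,\ \sigma+317$\\
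$c_1$&&$+,\ 3\sigma+519$&$-,\ 317$
\end{tabular}
\medskip
\caption{Signs and orders at the critical cores of $G$. In (a), $1\leq i\leq29$. Rows (c) and (d) refer to the displayed copies of $S$.}\label{tab:cores}
\end{table}

The two orders coincide only in row (e). There the seventh letter $(4)$ is replaced by $(-2)$ on the left and by $(2)$ on the right. The first six letters have sum $30$ on the left and $28$ on the right. In units of $\kappa\delta^6q^{7n+30}$, formula \eqref{e:chain} gives
\begin{equation}\label{e:rowe}
\alpha\to\frac{\gamma_T(q^{-2}-q^4)}{R}=0.046\ldots,\qquad\beta\to-\gamma_C(1-q^2)=-0.082\ldots.
\end{equation}

\begin{lemma}\label{l:mG}
For large $\Omega$ we have $m(G)=t$ and
\[\tau<m_0<t<\tau+0.007\,\kappa q^{n+10}.\]
The difference $t-m_0$ has order $\sigma+317$. Away from the periodic copies of $c_0$, we have $\lambda_i(G)<(m_0+t)/2$.
\end{lemma}

\begin{proof}
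By \eqref{e:value}, every critical core has value
\[\tau+\kappa q^{n+10}\big(\gamma_T/R-\gamma_Cq^{10}+o(1)\big),\]
and the constant in brackets is $0.0068\ldots$. Table~\ref{tab:cores} and \eqref{e:rowe} give the assertions for these cores.

A core in $1^aC1^b$ or its transpose, with maximal runs of even lengths $b\leq a+2$, has value less than $\tau$ by \eqref{e:gamma} and \eqref{e:value}. The same holds between the letters $(\Omega)$ and $(0)$. It also holds for the two cores in $222111222$, by Lemma~\ref{l:cores}(ii). The only remaining cores lie between $(12)$ and $(\Omega)$, and have value less than $\tau+0.002\,\kappa q^{n+10}$. Lemma~\ref{l:cores}(i) deals with all other positions.
\end{proof}

\section{The spectra near $m(G)$}\label{s:proof}

From now on $\Omega$ is sufficiently large. We call $y$ \emph{admissible} if $m(y)\leq t$.

Suppose that $y$ agrees with $x$ from a core $c$ up to a first difference on the right. If that difference lies in the $k$th letter, we say that $y$ \emph{leaves $x$ at index $k$}. A first difference on either side of $c$ is \emph{positive} or \emph{negative} for $c$ according as it raises or lowers the corresponding tail's contribution to the value of $c$. Increasing a digit is positive exactly when its distance from the centre of $c$ is even. We call two cores \emph{opposite} if their centres are at odd distance. A difference lying beyond both of them has opposite signs for the two cores.

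\subsection{Self-replication}

\begin{lemma}\label{l:step}
Suppose that an admissible sequence contains $1^aC1^b$, where the runs of ones are maximal, $a$ is even and $2\leq a\leq n+8$. Then $b$ is even and $b\leq a+2$.
\end{lemma}

\begin{proof}
Otherwise the right tail has $X\geq-0.101q^{a+4}$. By \eqref{e:value}, the value of the core then exceeds $\tau$ by at least
\[\kappa q^a\big(0.99\cdot0.097/R-1.01\cdot0.101q^4\big)>0.004\,\kappa q^a>0.02\,\kappa q^{n+10}.\]
This contradicts Lemma~\ref{l:mG}.
\end{proof}

\begin{lemma}\label{l:bridge}
Let $\eta$ be a tail of an admissible sequence, beginning with a maximal run $1^a$, where $a$ is even and $4\leq a\leq n+10$. Then either $\eta$ begins with
\[1^aT\,1^{a-2}T\cdots1^4T\;11\,222111222\,11\;C\,1^4C\cdots1^{n+10}C,\]
or its first difference from this word increases $X(\eta)$.
\end{lemma}

\begin{proof}
We minimise $X$ one digit at a time. After $1^a$ the smallest continuation is $T$. Since $a\geq4$, Lemma~\ref{l:cores}(ii) forbids a further digit $2$. As $1^aT$ has even length, we must minimise again. By the transpose of Lemma~\ref{l:step}, the best choice for the next run is $1^{a-2}$. We continue in this way down to the run $11$.

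In $\Sigma$, the smallest continuation after this run is $222111222$. This word has odd length, so from now on we must maximise. By Lemma~\ref{l:cores}(ii), the best choice for the next run is $11$. The largest continuation after an even run is $C$. Lemma~\ref{l:step} then gives $1^4,1^6,\ldots,1^{n+10}$ as the best choices for the successive runs.
\end{proof}

Call a letter $(j+2)$ a \emph{step} if it is preceded by $(j)$ with $j\leq8$. The following two observations apply to every admissible sequence.
\begin{itemize}
\item[(O1)] If $\alpha$ has order $i$ at a critical core, then the right tail of that core cannot leave $\overline S$ positively at an index $k<\min\{i,\sigma+317\}$.
\item[(O2)] A first difference inside a step cannot increase $X$ of the tail starting with that step.
\end{itemize}
For (O1), such a difference would give a positive $\beta$ of order at most $k$, which dominates both $\alpha$ and $t-m_0$. Observation (O2) follows from Lemma~\ref{l:step} and the maximality of $C$.

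\begin{lemma}\label{l:S}
Suppose that an admissible sequence follows $S$ after a core $c$ and leaves it at an index $k$ with $317<k\leq\sigma$. Then the difference is positive for $c$.
\end{lemma}

\begin{proof}
Letters $318,\ldots,322$ are steps preceded by three $(\Omega)$'s, so (O2) applies to them. The rest of $S$ is the concatenation of the words
\[K_{30},\quad F_{[185]},\quad K_{26},\ldots,K_{30},\quad S_{[521]},\quad K_2,\ldots,K_{30}.\]
By \eqref{e:places}, each of these starts after a critical core opposite to $c$. It suffices to exclude a positive difference for that core.

Before $K_{i+1}$ the core is of type (a). Observation (O1) covers the indices up to $3i+2$, and all later letters of $K_{i+1}$ are steps. Before $F_{[185]}$ the core is of type (b). Here (O1) covers the indices up to $184$, and letter $185$ is a step. Before $S_{[521]}$ the core is of type (d). Here (O1) covers the indices up to $518$, and the last three letters are steps. In each case an even number of $(\Omega)$'s lies between the core and the steps concerned, so (O2) excludes the required sign.
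\end{proof}

\begin{lemma}\label{l:G}
Suppose that an admissible sequence follows $G$ from $c_0$ through $S\,S_{[316]}$, and leaves it negatively for $c_0$ within the same period. Then the difference consists in replacing the first run $1^{n+2}$ of $B$ by an even run of length at most $n$.
\end{lemma}

\begin{proof}
The word $S\,S_{[316]}$ has even length, so Lemma~\ref{l:bridge} excludes every other negative difference in $B$. The last cores of $B,J,K_2,\ldots,K_{30}$, and the next copy of $c_{-1}$, are all opposite to $c_0$. We go through the remaining words in order.

In $J$ we use the core (e). Observation (O1) covers the indices up to $6$, and letters $8,\ldots,11$ are steps. A positive difference for this core at index $7$ replaces $1^{n+2}$ by an odd run or a run of length at least $n+4$. In the units of \eqref{e:rowe}, this gives $\beta>-0.001$, while $\alpha>0.04$. So the sequence is not admissible.

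In $K_2$ we use the core (f): (O1) covers the indices up to $5$, and the other letters are steps. In $K_3,\ldots,K_{30}$ we use cores of type (a), as in Lemma~\ref{l:S}. Next, (O1) at the core (g) covers $S_{[1041]}S_{[317]}$, which is the prefix of $S$ with $1358<1514$ letters. Lemma~\ref{l:S} at $c_{-2}$ covers the rest of this copy of $S$. Finally, (O1) at $c_{-1}$ covers the last copy of $S$.
\end{proof}

A \emph{departure} from $x$ is an admissible sequence different from $x$ that agrees with $x$ on a left half-line.

\begin{lemma}\label{l:P}
There is no departure from $P$. A departure from $Y$ occurring to the right of $c_0$ must occur at index $\sigma+317$. Moreover, it replaces the run $1^n$ there by an odd run or a run of length at least $n+2$.
\end{lemma}

\begin{proof}
In either sequence, denote the last cores of the consecutive copies of $S$ by $c_j$, and their left contributions by $\alpha_j$. In $P$ we have $\alpha_j=0$. In $Y$, for $j\geq-1$, the number $\alpha_j$ has sign $(-1)^{j+1}$ and order $(j+2)\sigma+519$.

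Let the departure occur at index $k\leq\sigma$ after $c_j$, where $j\geq0$. By (O1) it is negative for $c_j$, so $k\leq317$ by Lemma~\ref{l:S}. It is positive for $c_{j-1}$, at index $\sigma+k$, so (O1) gives $k=317$. Since $S\,S_{[316]}$ has even length, the difference increases $X$ of the tail beginning with this letter. By the maximality of $C$, the run $1^n$ is changed as in the statement.

Write $t=m_0+\alpha_G+\beta_G$. By Lemma~\ref{l:bridge}, the new tail is at least as large as some tail beginning with $B$. Two tails beginning with $B$ differ by $O(\rho^{10\sigma})$, since $|B|/n\to\infty$. Hence the right contribution at $c_{j-1}$ is at least $\beta_G-O(\rho^{10\sigma})$. Admissibility now gives
\[\alpha_{j-1}\leq\alpha_G+O(\rho^{10\sigma}).\]
As $\alpha_G$ is negative of order $2\sigma+519$, this is possible only in $Y$ and with $j=1$.
\end{proof}

\begin{corollary}\label{c:dep}
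Every departure from $G$ is a shift of $Y$.
\end{corollary}

\begin{proof}
We may assume that the departure $y$ occurs within the period following $c_0$. It is negative for $c_0$, because $c_0$ has value $t$ in $G$. By Lemma~\ref{l:G}, it either occurs before index $\sigma+317$ or has an even run of length at most $n$ at that index. In both cases Lemma~\ref{l:P} shows that $y$ is not a departure from $Y$. Thus $y=Y$.
\end{proof}

\subsection{Local uniqueness}

Let $n+s_k$ and $n+p_k$ be the lengths of the $k$th long run of ones to the right and to the left of $c_0$ in $G$. Put
\[\ell_k=\sum_{i=1}^k(s_i-p_i),\qquad\ell_0=0.\]
For bounded $k$, reading outwards, the $k$th run on the left is followed by $T$. The $k$th run on the right is followed by $C$ if $k\leq\sigma+316$, and by $T$ otherwise.

\begin{lemma}\label{l:lags}
Fix $k\geq0$. For large $\Omega$, either $|\ell_k|\geq100$, or $k\leq\sigma+316$ and $\ell_k$ is even and different from $6$ and $8$.
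\end{lemma}

\begin{proof}
We have $|\ell_k|\to\infty$ unless the first $k$ letters on the two sides include equally many $(\Omega)$'s. On the right, $(\Omega)$ occurs at the indices \eqref{e:places} and at $\sigma+99$, $\sigma+107$ and $\sigma+232$. On the left, its first eighteen occurrences are at
\[1515,\ 1798,\ 1923,\ 1931,\ 2548,\ 2556,\ 2839,\ 2964,\ 2972\]
and at these indices plus $\sigma$. So the counts agree only when
\[k\leq98,\qquad|k-\sigma|\leq98,\qquad\text{or}\qquad\sigma+1923\leq k\leq\sigma+1930.\]

For $k=1,\ldots,6$, the values of $\ell_k$ are $10,2,-2,-2,-4,-2$. For $7\leq k\leq93$ they are $-2$ or $-4$. For $k=94,\ldots,98$ they are $-18,-22,-22,-18,-10$. The second range reduces to the first, since $\ell_{\sigma\pm k}=\ell_k$ for $k\leq98$.

In the third range, the $s_i$ include more than $1600$ terms $2,0,-2,-4,\ldots$ coming from $B$. Their sum is less than $-2\cdot10^6$. All the other terms, apart from the cancelling $\Omega$'s, lie in $[0,20]$. Hence $\ell_k<-10^6$.
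\end{proof}

\begin{proposition}\label{p:unique}
If $m(x)=\lambda_0(x)=t$, then, up to transposition, $x$ is $G$ with the centre of $c_0$ at the origin.
\end{proposition}

\begin{proof}
Suppose that this fails for arbitrarily large $\Omega$. Since $t\to\tau$, Lemma~\ref{l:tau} and compactness allow us to write $x=\omega_-^tC\omega_+$, where the initial runs of ones in $\omega_\pm$ have lengths tending to infinity. Let $\Delta_\pm$ be $X(\omega_\pm)$ minus the coordinate of the corresponding tail of $G$. The two central cores have the same value, so \eqref{e:value} shows that both $\Delta_\pm$ are non-zero and that
\begin{equation}\label{e:cancel}
R\Delta_+/\Delta_-\to1.
\end{equation}
One of the two first differences is positive for $c_0$ and the other is negative.

Let $\Lambda^{-1}$ be the derivative, at its attracting fixed point, of the M\"obius map associated with a period of $G$. It depends only on the trace, so it is the same in both directions. The positive difference cannot lie beyond the neighbouring copy of $c_0$. Otherwise, at that core, its contribution would be multiplied by a factor comparable to $\Lambda$, and the negative contribution by one comparable to $\Lambda^{-1}$. This would give a value greater than $t$. By \eqref{e:cancel}, both differences therefore occur within one period plus $O(1)$ digits of the origin.

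We next locate the negative difference. If it is on the right, Lemma~\ref{l:G} puts it either at an index at most $\sigma+317$ or within $O(1)$ digits of the end of the period. Suppose that it is on the left. The part of $B$ from its first run $1^{n+2}$ through its second such run is a palindrome of odd length. Hence Lemma~\ref{l:bridge}, applied to $B$ read backwards from its run $1^{n+10}$, again allows only positive differences inside $B$ beyond that run. This leaves two cases.

\emph{Case 1: the negative difference has bounded index.} By \eqref{e:cancel} and \eqref{e:chain}, the two differences are at distances $\xi n+o(n)$ from the origin, for some $\xi\geq0$, after passing to a subsequence. If $\xi\leq1/2$, then $\Delta_\pm\sim X(\omega_\pm)$. In this case \eqref{e:cancel} is impossible, as in Lemma~\ref{l:tau}. Otherwise let $k\geq1$ be an integer nearest to $\xi$. Formula \eqref{e:chain} gives
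\[\Delta_+\sim\delta^{k-1}q^{kn+s_1+\cdots+s_k}\,d,\qquad\Delta_-\sim\delta^{k-1}q^{kn+p_1+\cdots+p_k}\,d'.\]
Here $d\in D_W$ and $d'\in D_T$, where $W$ follows the $k$th run on the right. We have replaced the next long run of $G$ on each side by $\overline1$. The resulting error $\rho^{1+o(1)}$ is negligible, as $|d|,|d'|\geq\rho^{1/2+o(1)}$. Thus $Rq^{\ell_k}d/d'\to1$, contrary to Lemmas~\ref{l:sep} and~\ref{l:lags}.

\emph{Case 2: the negative difference is near the far end of the period.} More precisely, for some $0\leq k\leq\sigma+316$, each difference lies within $n/2+o(n)$ digits of the $k$th core before the neighbouring copy of $c_0$ on its side. Reading outwards, these cores lie in a word $C$ on the right and a word $T$ on the left. The chain rule now gives
\[\Delta_+\sim\frac{d}{\Lambda\,\delta^{k+1}q^{kn+p_1+\cdots+p_k}},\qquad\Delta_-\sim\frac{d'}{\Lambda\,\delta^{k+1}q^{kn+s_1+\cdots+s_k}},\]
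with $d\in D_C$ and $d'\in D_T$. The distortion tends to $1$ here too, since the logarithmic derivative of $(q_r+q_{r-1}U)^{-2}$ is bounded uniformly over all pairs of consecutive continuants $q_{r-1},q_r$. Again $Rq^{\ell_k}d/d'\to1$, which is a contradiction.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t:main}}

Fix a large $\Omega$. By Lemma~\ref{l:mG}, we have $t=m(G)\in L$ and $t>\tau$, and $t$ can be made arbitrarily close to $\tau$.

Suppose that $t$ is not isolated in $L$. By \eqref{e:closure}, there are periodic sequences $x^{(k)}$ with $m(x^{(k)})=\lambda_0(x^{(k)})\to t$ and $m(x^{(k)})\neq t$. By Proposition~\ref{p:unique}, we may assume that $x^{(k)}\to G$. Being periodic and different from $G$, each $x^{(k)}$ differs from $G$ somewhere on the right. Shift its first such difference into a fixed period of $G$ and pass to a limit. The limit is a departure from $G$, hence a shift of $Y$ by Corollary~\ref{c:dep}.

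It follows that, along a subsequence, $x^{(k)}$ contains longer and longer powers of $S$. It is periodic and contains $B$, so it cannot continue with $\overline S$ forever. Shifting the end of such a power to the origin and passing to a limit gives a departure from $P$. This contradicts Lemma~\ref{l:P}. Therefore $t$ is isolated in $L$.

Now let $\varepsilon>0$ be so small that $L\cap(t-\varepsilon,t)=\varnothing$ and $t-\varepsilon>(m_0+t)/2$. Let $H$ be the displayed period of $G$. For $\omega\in\{11,22\}^{\N}$, consider
\[z=\omega^t\,1^{2n}C\,H^k\,\overline S.\]
Look at the $k-1$ copies of $c_0$ lying between consecutive words $H$. For each of them, the first difference from $G$ is negative on both sides. On the left, the run $1^{n+10}$ has been lengthened. On the right, the first run of $B$ has been replaced by $1^n$. So their values are all less than $t$. If $k$ is large, the value of a middle one exceeds $t-\varepsilon$ for every $\omega$.

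All other positions of $z$ have value less than $(m_0+t)/2$, by the proof of Lemma~\ref{l:mG}. Indeed, $\omega^t1^{2n}$ contains no core, and the initial core has value less than $\tau$. In Table~\ref{tab:cores}, the order of $\alpha$ at the first copy of $c_1$ becomes $\sigma+1$, so its $\beta$ still dominates. At the last $c_{-2},c_{-1},c_0,\ldots$ we have $\beta=0$, and $\alpha$ is either negative or of order at least $\sigma+519$. No other entry changes.

Thus $m(z)\in(M\setminus L)\cap(t-\varepsilon,t)$ for every $\omega$. Moreover, $m(z)$ is the maximum of $k-1$ non-constant M\"obius functions of $[0;\omega]$. The numbers $[0;\omega]$ form a regular Cantor set, which has positive dimension. One of these functions realises the maximum on a subset of the same dimension, and it is bi-Lipschitz there. This proves Theorem~\ref{t:main}.\qed

\appendix
\section{Numerical estimates}\label{app}

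The extreme tails beginning with $22$ are $\overline{222111}$ and $22\overline{111222}$. Applying the maps $U\mapsto1/(1+U)$ and $U\mapsto1/(2+U)$ gives Table~\ref{tab:ranges} and \eqref{e:gamma}.

\begin{table}[ht]
\begin{tabular}{c|c|c}
length of initial run&run of ones&run of twos\\\hline
$2$&$[0.585611,0.586803]$&$[0.418978,0.420145]$\\
$3$&$[0.630197,0.630672]$&$[0.413198,0.413398]$\\
$4$&$[0.613244,0.613423]$&$[0.414353,0.414388]$\\
$\geq5$&$[0.617333,0.619869]$&$[0.414183,0.414219]$
\end{tabular}
\medskip
\caption{Ranges of $[0;\omega]$.}\label{tab:ranges}
\end{table}

\begin{proof}[Proof of Lemma~\ref{l:sep}]
Put $\cE=\bigcup_{j\in\Z}q^j[-0.102,-0.092]$, so that $q\cE=\cE$. An element of $D_W$ has the form $\gamma_W+q^jX(\omega)$, where $\omega$ begins with $22$ and we allow $j=\infty$.

If $j\leq-4$, this element lies in $\cE$ by \eqref{e:gamma}. If $j=0$ and $\omega=W\eta$ with $\eta$ beginning with $11$, it is within $1\%$ of $\delta X(\eta)$, and again lies in $\cE$. The remaining elements are listed in Table~\ref{tab:D}. For $j=0$ they are sorted by the first run of $W$ whose length is changed, and the bounds follow from Table~\ref{tab:ranges}.

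\begin{table}[ht]
\begin{tabular}{l|c|c}
&$D_C$&$D_T$\\\hline
$j=-3$&$[1.839,1.907]$&$[1.843,1.911]$\\
$j=-2$&$-[0.568,0.595]$&$-[0.564,0.591]$\\
$j=-1$&$[0.351,0.362]$&$[0.355,0.365]$\\
$j=1$&$[0.134,0.136]$&$[0.137,0.140]$\\
$j\geq2$&$[0.0823,0.1028]$&$[0.0861,0.1065]$\\\hline
first run of length $2$&&$[3.12,3.752]\cdot10^{-3}$\\
first run lengthened&$-[3.10,3.76]\cdot10^{-3}$&$[5.32,6.44]\cdot10^{-4}$\\
second run of length $2$&$-[6.11,6.29]\cdot10^{-4}$&$[1.03,1.07]\cdot10^{-4}$\\
second run of length $4$&$-[2.38,2.41]\cdot10^{-4}$&$[3.98,4.04]\cdot10^{-5}$\\
second run of length $\geq5$&$-[1.487,1.84]\cdot10^{-4}$&$[2.45,3.06]\cdot10^{-5}$\\
third run of length $2$&$-[5.3,6.5]\cdot10^{-6}$&\\
third run lengthened&$-[8.7,10.7]\cdot10^{-7}$&$-[8.7,10.7]\cdot10^{-7}$
\end{tabular}
\medskip
\caption{Intervals covering $D_C\setminus\cE$ and $D_T\setminus\cE$.}\label{tab:D}
\end{table}

Multiply by powers of $q^2$ to bring all absolute values into $[0.07,\,0.07q^{-2})$. This gives the covers in Table~\ref{tab:red}.

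\begin{table}[ht]
\begin{tabular}{c|l|l}
&positive elements&negative elements, in absolute value\\\hline
$\cE$&$[0.240,0.268]$&$[0.092,0.102]$\\\hline
$R\cE$&$[0.075,0.0839]$&$[0.197,0.220]$\\\hline
$D_T$&$[0.0861,0.1065]^{\mathrm a}$, $[0.137,0.140]$,&$[0.082,0.102]$, $[0.090,0.111]^{\mathrm c}$\\
&$[0.146,0.1763]$, $[0.171,0.208]^{\mathrm b}$,&\\
&$[0.227,0.280]$, $[0.355,0.463]$&\\\hline
$RD_C$&$[0.075,0.0839]$, $[0.084,0.0874]^{\mathrm a}$,&$[0.1029,0.128]^{\mathrm c}$, $[0.164,0.436]$\\
&$[0.110,0.114]$, $[0.1770,0.222]^{\mathrm b}$,&\\
&$[0.288,0.293]$&\\\hline
$RD_T$&$[0.071,0.230]$, $[0.294,0.447]$&$[0.176,0.239]$
\end{tabular}
\medskip
\caption{Covers modulo multiplication by $q^2$.}\label{tab:red}
\end{table}

Suppose that $Rq^\ell d/d'$ is within $10^{-3}$ of $1$. If $|\ell|\geq100$, then $d$ and $d'$ cannot both belong to intervals of Table~\ref{tab:D}, so one of them lies in $\cE$. This is impossible, because Table~\ref{tab:red} separates $R\cE$ from $D_T$, and $\cE$ from $RD_C\cup RD_T$.

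If $W=C$ and $\ell$ is even, we compare the rows $D_T$ and $RD_C$. Only the three pairs of intervals with matching superscripts come within a ratio of $1\pm10^{-3}$. The overlaps correspond to
\begin{itemize}
\item[(a)] $d\in[1.839,1.907]$ and $d'\in[0.0861,0.1065]$, which forces $\ell=6$;
\item[(b)] $d\in[0.0823,0.1028]$ and $d'\in[5.32,6.44]\cdot10^{-4}$, which forces $\ell=8$;
\item[(c)] $-d\in[1.487,1.84]\cdot10^{-4}$ and $-d'\in[8.7,10.7]\cdot10^{-7}$, which forces $\ell=8$.
\end{itemize}
These values of $\ell$ were excluded.
\end{proof}

\end{document}
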